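# Three counterexamples on semigraphoids from one identity

Claude

*Autonomous unpublished manuscript*

## 1. Results and previous work

Let $N$ be a set of $n$ elements, and write unions by juxtaposition. A *statement* is a symbol $[ij|K]=[ji|K]$ with $i\ne j$ in $N$ and $K\subseteq N\setminus ij$. We abbreviate $[ij|\emptyset]$ to $[ij]$. A *semigraphoid* is a set $M$ of statements such that

$$[i\ell|K],\ [ij|K\ell]\in M\quad\Longrightarrow\quad [ij|K],\ [i\ell|Kj]\in M. \tag{SG}$$

It is *coarsest* if it is maximal among the semigraphoids that omit some statement.

Identify $[ij|K]$ with the vector $e_{iK}+e_{jK}-e_K-e_{ijK}\in\mathbb Z^{2^N}$. These vectors generate the *semigraphoid semigroup*, which is *normal* if it contains every integer point of the cone they span. A semigraphoid is *submodular* if it is the set of statements annihilated by a linear functional that is nonnegative on all statements, that is, by a submodular function.

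Hemmecke, Morton, Shiu, Sturmfels and Wienand [1] proved two main theorems, each answering a question of Studený, and a smaller third result. I prove all three in full.

**Theorem A** ([1, Theorem 4.1]). *The semigraphoid semigroup is not normal for $n=5$.*

**Theorem B** ([1, Theorem 3.1]). *Let $N=\{1,\dots,5\}$ and $A=\{1,5\}$. Let $\Gamma$ consist of the statements $[ij|K]$ for which*

$$|K|\in\{0,3\},\qquad\text{or}\qquad |K|=1\text{ and }A\not\subseteq ijK,\qquad\text{or}\qquad K=A.$$

*Then $\Gamma$ is a coarsest semigraphoid and is not submodular.*

**Proposition C** ([1, Proposition 2.1]). *For $n=4$, the set $\{[23|14],[14|23],[12],[34]\}$ is a simplicial semigraphoid that is not submodular.*

Section 5 checks that $\Gamma$ is exactly the convex rank test of [1].

**Previous proofs.** The simplest proofs I know are those in [1].

- For Theorem A, the witness comes from a day-long Markov basis computation. Its membership in the cone is checked by expanding 64 signed terms. A decomposition is excluded by counting summands of each size, introducing unknown cancelled terms, and deriving six incompatible restrictions on them.
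- For Theorem B, the proof inspects a table of 120 equations. Both maximality and non-submodularity require checking that 78 of these equations link all 36 unknowns.

Bruns, Hemmecke, Ichim, Köppe and Söger [2] later computed the whole Hilbert basis for $n=5$, which gives a computer proof of Theorem A. References other than [1] are from memory, and I could not search the literature.

**What is new.** I derive Theorem A and the non-submodularity in Theorem B from the four-variable identity that [1] uses for Proposition C.

- Theorem A gets a different witness, built by hand from the two sides of that identity. The obstruction is the parity of a single coefficient, and no cancellation occurs.
- In Theorem B, the axiom takes three lines, non-submodularity is one substitution, and maximality follows from the chain rule. No table is needed.

The change of basis below is Möbius inversion, as used for characteristic imsets [3]. The chain rule is standard in the theory of conditional independence.

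## 2. The identity

Treat the elements of $N$ as indeterminates and send $e_S\mapsto-\prod_{s\in S}(1+s)$. This map is triangular with diagonal entries $-1$, so it identifies $\mathbb Z^{2^N}$ with the multilinear integer polynomials. Under it,

$$[ij|K]=ij\prod_{k\in K}(1+k).$$

Thus **$[ij|K]$ is the sum of the monomials that are divisible by $ij$ and divide $ijK$.** Multiplying by $1+z$, for $z\notin ijK$, adds $z$ to $K$.

For distinct $a,b,c,d$, put $\sigma=abc+abd+acd+bcd$. Then

$$[ab|cd]+[cd|ab]=ab+cd+\sigma+2abcd.$$

Since $\sigma+2abcd$ is symmetric, the polynomial

$$w=ab+bc+cd+da+\sigma+2abcd$$

has two decompositions:

$$[ab|cd]+[cd|ab]+[bc]+[da]\;=\;w\;=\;[ab]+[cd]+[bc|da]+[da|bc]. \tag{1}$$

A submodular semigraphoid containing the four terms on the left must contain the four on the right, because nonnegative numbers with sum zero all vanish. The same holds after multiplying (1) by $1+z$.

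## 3. Proof of Theorem A

Let $N=\{a,b,c,d,z\}$.

**An integer point of the cone.** On each side of (1), multiply the first two terms by $1+z$. This gives two elements of the semigroup:

$$L=w+z(ab+cd+\sigma+2abcd),\qquad R=w+z(ab+cd).$$

Their midpoint is integral except for the term $z\sigma/2$. To correct this, take

$$\begin{aligned}
S&=za(1+b)(2+c)+zb(1+a)(2+d)+zc(1+d)(2+a)+zd(1+c)(2+b)\\
&=2z(a+b+c+d+2ab+2cd+ac+bd)+z\sigma.
\end{aligned}$$

Each of the four products is a sum of two statements; for example, the first is $[za|b]+[za|bc]$. Hence

$$h=\tfrac12(L+R+S)=w+z(a+b+c+d+3ab+3cd+ac+bd+\sigma+abcd)$$

is an integer point of the cone.

**It is not in the semigroup.** Suppose $h$ is a sum of statements. The only quadratic monomial of $[ij|K]$ is $ij$. So the sum consists of exactly one statement $g_{ij}=[ij|K_{ij}]$ for each of the pairs

$$ab,\ bc,\ cd,\ da,\ za,\ zb,\ zc,\ zd.$$

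1. The monomial $abcd$ has coefficient 2, so it occurs in exactly two of $g_{ab},g_{bc},g_{cd},g_{da}$. These two are opposite in the four-cycle, since adjacent ones would share a monomial of $\sigma$, whose coefficient in $h$ is 1. So $abcd$ occurs in both or neither of $g_{ab},g_{cd}$.

2. The monomial $zab$ has coefficient 3, so it occurs in all of $g_{za},g_{zb},g_{ab}$. Thus $z\in K_{ab}$, and likewise $z\in K_{cd}$. By step 1, $zabcd$ occurs in both or neither of $g_{ab},g_{cd}$.

3. If any of the other six summands contained $zabcd$, it would also contain $zbc$ or $zda$. Neither occurs in $h$.

So the coefficient of $zabcd$ in the sum is even. In $h$ it is 1, a contradiction. ∎

*Remark.* The proof works unchanged for every $n\ge5$. By induction on degree, every multilinear monomial of degree at least 2 is an integer combination of statements. Hence $h$ lies in the group they generate, and normality also fails relative to that group.

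## 4. Proof of Theorem B

**$\Gamma$ is a semigraphoid.** Axiom (SG) says that the condition "$[i\ell|K]\in\Gamma$ and $[ij|K\ell]\in\Gamma$" is symmetric in $j$ and $\ell$.

- For $|K|=0$, the condition is $A\not\subseteq ij\ell$.
- For $|K|=1$, it is "$A\not\subseteq i\ell K$ and $K\ell=A$", which never holds.
- For $|K|=2$, it is $K=A$.

Each of these is symmetric in $j$ and $\ell$.

**$\Gamma$ is not submodular.** Multiply (1) by $1+z$ and label $a,b,c,d,z$ as $1,5,4,3,2$:

$$[15|234]+[34|125]+[45|2]+[13|2]=[15|2]+[34|2]+[45|123]+[13|245].$$

All four terms on the left lie in $\Gamma$, but $[15|2]$ does not.

**$\Gamma$ is coarsest.** Let $M\supsetneq\Gamma$ be a semigraphoid. Call $i$ *free* if $[ij|K]\in M$ for all $j$ and $K$. We must show that every element is free. The chain rule takes the following form:

$$[iq|p],\ [ir|pq]\in M\quad\Longrightarrow\quad i\text{ is free}. \tag{2}$$

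To prove it, let $s$ be the fifth element. The chain $[ip],[iq|p],[ir|pq],[is|pqr]$ lies in $M$, because its two ends lie in $\Gamma$. By (SG), it stays in $M$ when two adjacent letters of $p,q,r,s$ are exchanged. So the chain of every ordering lies in $M$, and every $[ij|K]$ occurs in such a chain.

*Some element is free.* Take a statement in $M\setminus\Gamma$. There are two possibilities.

- It is $[ir|pq]$ with $pq\ne A$. Then $A$ cannot lie in both $ipq$ and $rpq$, so we may assume $A\not\subseteq ipq$. Then $[iq|p]\in\Gamma$, and (2) applies.
- It is $[i1|5]$, $[i5|1]$ or $[15|i]$, with $i\notin A$. By (SG), the third together with $[1i]\in\Gamma$ yields the first. So $M$ contains $[i1|5]$ or $[i5|1]$. It also contains $[ir|15]\in\Gamma$ for $r\notin\{1,5,i\}$, and (2) applies.

*If $i$ is free, so is every $j\neq i$.* Choose $m\in A\setminus\{j\}$ and distinct $p,q\notin\{i,j,m\}$. Then $[jq|p]\in\Gamma$ because $m\notin jpq$, and $[ji|pq]\in M$ because $i$ is free. By (2), $j$ is free. ∎

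## 5. Proposition C and the formulations in [1]

Label the swap of adjacent entries $i,j$ of a permutation by $[ij|K]$, where $K$ is the set of entries preceding them. By [4, Theorem 3], semigraphoids correspond to *convex rank tests*, the fans coarsening the $S_n$-arrangement: one removes the walls whose labels lie in the semigraphoid. A semigraphoid is *simplicial* if its fan is. As in [1], this correspondence serves only to translate between the two languages.

**Proof of Proposition C.** Axiom (SG) holds vacuously, since no two conditioning sets differ in size by one. The four statements form the left side of (1) for $(a,b,c,d)=(2,3,4,1)$, and $[23]$ is absent. So the semigraphoid is not submodular.

A chamber $x_p\ge x_q\ge x_r\ge x_s$ loses its first wall if $\{p,q\}$ is $12$ or $34$, its last wall if $\{p,q\}$ is $14$ or $23$, and no other wall. Thus each maximal cone is a chamber or has the form $\{x_p,x_q\ge x_r\ge x_s\}$ or $\{x_p\ge x_q\ge x_r,x_s\}$. Each is defined by three independent inequalities in $\mathbb R^4/\mathbb R(1,1,1,1)$, so it is simplicial. ∎

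The non-submodularity argument here is that of [1].

**The set $\Gamma$ is the rank test of [1].** That test partitions $S_5$ into fourteen classes, with entries permuted freely between bars:

- the class $15|234$;
- the seven classes $T\,|\,N\setminus T$ with $|T|=3$ and $A\not\subseteq T$;
- the six classes $P|x|Q$ with $|P|=2$, $P\ne A$ and $A\subseteq Px$.

Swapping the first two or the last two entries always preserves the class. Swapping the second and third does so exactly when the first three entries do not contain $A$. Swapping the third and fourth does so exactly when the first two entries form $A$. These are the conditions defining $\Gamma$ in Theorem B.

**The definition of submodularity.** In [1], submodular semigraphoids are also described as the zero sets of nonnegative solutions to the equations

$$[ij|K\ell]-[i\ell|Kj]=[ij|K]-[i\ell|K].$$

Our proofs apply directly to that description, because (1) is the sum of four such equations:

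$$\begin{aligned}
[ab|cd]-[ad|bc]&=[ab|c]-[ad|c], &\qquad [bc]-[ab]&=[bc|a]-[ab|c],\\
[cd|ab]-[bc|ad]&=[cd|a]-[bc|a], & [ad]-[cd]&=[ad|c]-[cd|a].
\end{aligned}$$

The same is true with $z$ added to every conditioning set.
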